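\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Melting of compact polymers on the Manhattan lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Working with spanning trees, we prove that Flory's compact polymer on the Manhattan lattice has a melting transition. In an explicit range of high temperatures the partition function has no complex zeros, the polymer is isotropic, and its energy is given by a convergent series. At low temperatures the polymer is orientationally ordered, and the number of bends per site of the tree is $(16/\pi+o(1))e^{-4\beta}$. In the ordered phase, the relaxation time of the fingering dynamics is at least exponential in the linear size of the system.
\end{abstract}

\noindent\textsl{Introduction:}
A polymer that fills the space available to it, like densely packed DNA, balances the entropy of its foldings against the energy of its bends. Flory~\cite{Flory} modelled this competition by a Hamiltonian walk with a penalty for each bend, and predicted that the chain melts. The ordered phase is not frozen, as he had supposed~\cite{GG}, and field theory predicts a continuous transition on the square lattice~\cite{JK}. On the Manhattan lattice the configurations are spanning trees~\cite{Kas,DD}. Rahmani, Velenich and Chamon~\cite{RVC} used this fact to compute the mean number of bends at infinite temperature. Their finite temperature results rest on a Gaussian approximation with a fitted variance, and on simulations that indicate ordering near $\beta=0.8$.

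We know of no published proof that this model has a transition. The closest rigorous results concern dimers. Renormalization gives an analytic free energy for close-packed dimers with a sufficiently weak interaction~\cite{GMT}. Orientational order is known for interacting dimers with vacancies, by reflection positivity~\cite{HL,He} or by cluster expansion~\cite{JL}. The constraint that there be a single chain is non-local, and we use none of these methods.

In this letter, we establish both phases. We first show that the high temperature expansion converges, and identify the approximation of~\cite{RVC} as its first-order truncation. We then prove orientational order at low temperature and find the exact leading behavior of the energy there. Finally, we derive a lower bound on the relaxation time.

\bigskip
\noindent\textsl{Model and Thermodynamics:}
As in~\cite{RVC}, a configuration is a spanning tree $T$ of the periodic $m\times m$ square lattice, with $N=m^2$ and $m\ge3$. The polymer is the loop that runs around $T$. A \emph{corner} is a pair of perpendicular bonds at a common site. There are $4N$ corners, one for each monomer, and the polymer bends at a corner exactly when both bonds or neither belong to $T$.

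Give a bond $e$ the spin $s_e=+1$ if it is horizontal and occupied, or vertical and empty, and $s_e=-1$ otherwise. The number of bends $N_B$ is then the number of corners whose spins disagree. Each spin lies in four corners. Let $N_h$ and $N_v$ count the horizontal and vertical bonds of $T$, and let $X$ count the minus spins. Then
\begin{equation}\label{basic}
X=1+2N_v,\qquad M:=N_h-N_v=N-X=\tfrac12\sum_e s_e,\qquad N_B\le 4X .
\end{equation}
Up to sign, $M/(N-1)$ is the order parameter of~\cite{RVC} for the whole system. The reflection $R$ in the diagonal preserves $N_B$ and exchanges plus and minus spins. With unit bending energy, put
\begin{equation}
Z(\beta,h)=\sum_T e^{-\beta N_B+hM},\qquad f(\beta,h)=\lim_{m\to\infty}N^{-1}\ln Z(\beta,h).
\end{equation}
Probabilities $\mathbb P$ and averages $\langle\cdot\rangle$ refer to $h=0$.

The limit exists for real $\beta$ and $h$. To see this, pack the torus with $k\times k$ boxes and let $Z_k$ be the partition function of one isolated box. Spanning trees of the boxes can be joined into a spanning tree of the torus. Conversely, $T$ restricts in each box to a forest with at most $4k$ components, that is, a spanning tree of the box with fewer than $4k$ bonds deleted. Hence $N^{-1}\ln Z-k^{-2}\ln Z_k=O(k^{-1}\ln k+k/m)$, which gives convergence.

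\paragraph{High temperature.}
Put $\theta=\tanh(\beta/2)$, $\theta_0=\tan\frac{\pi}{24}\tan\frac{\pi}{8}$ and $\beta_0=2\,\mathrm{artanh}\,\theta_0=0.109\ldots$

\begin{theorem}\label{high}
For every $r<\theta_0$ there is $\varphi>0$ such that $Z(\beta,h)\ne0$ for all $m$ and all complex $\beta,h$ with $|\theta|<r$ and $|\mathrm{Im}\,h|<\varphi$. For $0\le\beta<\beta_0$, the function $f$ is analytic near $(\beta,0)$ and $\langle M^2\rangle=O(N)$.
\end{theorem}

We treat the bending weight and the tree constraint separately, and then combine them. Choose $\varphi\in(0,\pi/6)$ with $r\tan(3\pi/8+\varphi/2)\le\tan(\pi/24)$. We need two elementary facts. If $|\zeta|<1$, then $|\arg\frac{1+\zeta}{1-\zeta}|\le2\arctan|\zeta|$. If $|\arg\varrho|\le\psi$ with $\pi/2\le\psi<\pi$, then $|\frac{\varrho-1}{\varrho+1}|\le\tan(\psi/2)$.

The first step uses Weitz's telescoping of ratios~\cite{Weitz}, which was applied to Ising zeros in~\cite{PR}.

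\begin{lemma}\label{ising}
Let $G$ be a finite simple graph with degrees $d_e\le4$. Let $|\theta|\le r$, and let the fields $x_e\neq0$ satisfy $|\arg x_e|\le\pi/2+\varphi+(4-d_e)\pi/12$. Then
\[
I=\sum_{s}\ \prod_{e:\,s_e=+1}x_e\prod_{e\sim e'}(1+\theta s_es_{e'})\ne0 .
\]
Moreover, the contributions of $s_e=+1$ and $s_e=-1$ are nonzero, and their ratio $\varrho_e$ satisfies $|\arg\varrho_e|\le|\arg x_e|+d_e\pi/12$.
\end{lemma}

\noindent\emph{Proof.}
We use induction on the number of vertices. Let $e_1,\dots,e_d$ be the neighbors of $e$. Let $I_j$ be the partition function of $G-e$ with extra factors $1+\theta s_{e_i}$ for $i\le j$ and $1-\theta s_{e_i}$ for $i>j$. The two contributions are $x_eI_d$ and $I_0$. An extra factor rotates the field at $e_i$ by at most $2\arctan r\le\pi/12$, while the degree of $e_i$ has dropped by one. So the induction hypothesis applies, and $I_j\ne0$.

Now omit the extra factor at $e_j$, and let $\varrho$ be the ratio at $e_j$ in the resulting system. By induction $|\arg\varrho|\le3\pi/4+\varphi$. We have
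\[
\frac{I_j}{I_{j-1}}=\frac{1+\zeta}{1-\zeta},\qquad \zeta=\theta\,\frac{\varrho-1}{\varrho+1},\qquad |\zeta|\le\tan\frac{\pi}{24}.
\]
Each such quotient has argument at most $\pi/12$ in absolute value, which gives the bound on $\varrho_e=x_eI_d/I_0$. In particular $|\arg\varrho_e|\le5\pi/6+\varphi<\pi$, so $I=I_0(1+\varrho_e)\ne0$. \hfill$\square$

\medskip
Up to a nonzero constant, the weight of a tree is
\[
\Phi(s)=e^{h\sum_e s_e/2}\prod_{\text{corners }\{e,e'\}}(1+\theta s_es_{e'}).
\]
Introduce the polynomials
\[
P(z)=2^{-2N}\sum_{s}\Phi(s)\prod_e(1+z_es_e),\qquad Q(z)=\sum_T\prod_e\bigl(1+z_es_e(T)\bigr),
\]
where the first sum runs over all spin configurations. Neither vanishes when all $|z_e|<1$. For $P$ this is Lemma~\ref{ising} with $x_e=e^h(1+z_e)/(1-z_e)$. By Kirchhoff's theorem, $Q$ is a nonzero multiple of a cofactor of the Laplacian with conductances $[(1+z_e)/(1-z_e)]^{\pm1}$. These have positive real part, so the quadratic form of the reduced Laplacian has positive real part and the cofactor is nonzero. This is the half-plane property of~\cite{COSW}.

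Let $P_K$ and $Q_K$ be the coefficients of $z^K=\prod_{e\in K}z_e$. The $P_K$ are the Fourier coefficients of $\Phi$, so
\begin{equation}\label{pair}
\sum_T\Phi(s(T))=\sum_K P_KQ_K .
\end{equation}
We now use Asano's contraction~\cite{Asano}, in the form that gives Hinkkanen's product theorem~\cite{Hink}. If $a+bz+b'z'+dzz'$ has no zero with $|z|,|z'|<1$, then setting $z=z'$ shows that $a\ne0$ and $|d|\le|a|$. Hence $a+dz$ has no zero with $|z|<1$. Applying this to $P(z)Q(z')$, one bond at a time, gives $\sum_KP_KQ_K\,y^{|K|}\ne0$ for $0<y<1$. Let $y\to1$. By Hurwitz's theorem in the variables $(\theta,h)$, the sum (\ref{pair}) either has no zero in our domain or vanishes identically. It is positive at the origin, so it has no zero.

The functions $N^{-1}\ln Z$ are therefore analytic on a fixed convex domain in $(\theta,h)$. Their real parts are locally bounded above, uniformly in $m$, and they converge at real points. By Vitali's theorem they converge locally uniformly, with all derivatives. Since $\langle M\rangle=0$ by reflection, $\langle M^2\rangle/N\to\partial_h^2f(\beta,0)<\infty$. This proves Theorem~\ref{high}.

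Since $|\tanh(\beta/2)|\le\tan(|\beta|/2)$ for $|\beta|<\pi$, the density of bends $\nu(\beta)=-\partial_\beta f(\beta,0)$ has the convergent expansion
\begin{equation}\label{series}
\nu(\beta)=\sum_{k\ge0}\frac{\kappa_{k+1}}{k!}(-\beta)^k=\frac8\pi-\frac8{\pi^2}-\sigma_0^2\,\beta+\cdots,\qquad|\beta|\le0.108 .
\end{equation}
Here $\kappa_k$ is the limiting $k$th cumulant per site of $N_B$ in the uniform spanning tree. The value of $\kappa_1$ is the result of~\cite{RVC}, and $\sigma_0^2=\kappa_2$ is the constant fitted there.

This constant has an exact series. Expanding the indicator of a bend shows that $N_B$ is $4$ plus twice the number of corners with both bonds occupied. A set $K$ of bonds lies in the uniform tree with probability $\det Y_K$, where $Y$ is the transfer current matrix~\cite{BP}. Hence, for any fixed corner $q_0$ of $\mathbb Z^2$,
\begin{equation}
\sigma_0^2=16\sum_{\text{corners }q}\bigl[\det Y_{q_0\cup q}-(\det Y_{q_0})^2\bigr].
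\end{equation}
To justify passing from the torus to $\mathbb Z^2$, note that the term of a corner $q$ disjoint from $q_0$ is bounded by a constant times $\sum_{e\in q_0,e'\in q}Y(e,e')^2$. On both graphs $Y$ is a projection, so $\sum_{e'}Y(e,e')^2=Y(e,e)$. The entrywise convergence of the rows of $Y$ is therefore convergence in $\ell^2$.

We can also include the elastic term of~\cite{RVC}, for which $E=\varepsilon_bN_B+\varepsilon_eN_B^2/N$ with $\varepsilon_b,\varepsilon_e\ge0$. Suppose $0\le\beta(\varepsilon_b+8\varepsilon_e)<\beta_0$. Since $\nu$ is nonincreasing with values in $[0,4]$, the equation $\tilde\beta=\beta(\varepsilon_b+2\varepsilon_e\nu(\tilde\beta))$ has a unique solution in $[0,\beta_0)$. Write $\tilde\nu=\nu(\tilde\beta)$. Then $e^{-\beta E}$ is proportional to $e^{-\tilde\beta N_B}e^{-\beta\varepsilon_e(N_B-\tilde\nu N)^2/N}$. Under the first factor, $N_B/N$ concentrates exponentially at $\tilde\nu$, because $f$ is differentiable. The second factor is at most one and has mean $e^{-o(N)}$, so the concentration persists. The energy per site therefore tends to $\varepsilon_b\tilde\nu+\varepsilon_e\tilde\nu^2$. Keeping only two terms of (\ref{series}) in these equations reproduces the Gaussian formula of~\cite{RVC}. From now on we consider bending energy alone.

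\paragraph{Orientational order.}
We next show that at low temperature the tree is almost entirely horizontal or almost entirely vertical.

\begin{theorem}\label{order}
For every $\alpha>0$ there are $c_\alpha>0$ and $\beta_\alpha<\infty$ such that, for each $\beta\ge\beta_\alpha$ and all sufficiently large $m$,
\begin{equation}\label{main}
\mathbb P\bigl(|M|<(1-\alpha)N\bigr)\le e^{-c_\alpha\beta m}.
\end{equation}
\end{theorem}

By reflection symmetry, (\ref{main}) gives $f(\beta,h)\ge f(\beta,0)+(1-\alpha)|h|$. The spontaneous order parameter $\partial_hf(\beta,0^+)$ thus vanishes for $\beta<\beta_0$ and tends to one as $\beta\to\infty$. This is the melting transition.

The usual Peierls argument is not available, because flipping the spins in a domain destroys the tree, and reflecting the domain changes its shape. Instead, we compare each domain with a reference ensemble in a field. The coarse-graining follows the general scheme of Pirogov and Sinai~\cite{PS}. Shearer's inequality has been combined with Peierls arguments before, for example in~\cite{PeledSpinka}.

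Below, $c$ and $C$ are positive absolute constants that may change from line to line. It suffices to treat $\alpha=129\delta$ with $\delta$ small. We fix $\delta$, then take $\beta$ large, and then $m$ large. Put
\[
w=e^{-4\beta},\qquad g=4\beta+1,\qquad L=\lceil4e^{g}\rceil .
\]
Divide each coordinate axis, in the same way, into $n$ intervals with lengths in $[L,2L)$. This divides the torus into $n^2$ \emph{blocks}. Two blocks \emph{touch} if they meet along a side or at a corner. All distances are in the sup norm.

Each site \emph{owns} the bond to its right and the bond above it. For a set of sites $\Lambda$, let $E(\Lambda)$ be the bonds it owns. Let $X^\Lambda$ count the minus spins in $E(\Lambda)$, and let $N_B^\Lambda$ count the bends with both bonds in $E(\Lambda)$.

\medskip
\emph{Step 1: the cost of mixing the two orientations.}
Here we ignore the tree constraint. For a rectangle $\Lambda$ with sides at most $6L$, we claim that
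\begin{equation}\label{rect}
\sum_se^{-\beta N_B^\Lambda}\le e^{CL},\qquad
\sum_{s\ \mathrm{mixed}}e^{-\beta N_B^\Lambda}\le e^{CL-c\sqrt\delta\,\beta L}.
\end{equation}
The sums run over the spins in $E(\Lambda)$. In the second, the sides of $\Lambda$ are at least $L$, and \emph{mixed} means that there are at least $\delta L^2$ spins of each sign.

Draw each bend as a segment from its site to the center of the plaquette containing the corner. These segments are Ising domain walls on a rotated square lattice, and they determine the spins up to a global sign. Call their connected components \emph{contours}. A contour is \emph{elementary} if it consists of the four segments around one spin. Let $J$ be the number of elementary contours and $B$ the total length of the others.

A non-elementary contour either has length at least six or ends on the boundary of $\Lambda$. At most $C^\ell$ contours of length $\ell$ pass through a given point. Dropping the compatibility between contours gives
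\begin{equation}\label{moment}
\sum_se^{-\beta N_B^\Lambda+J+\beta B/5}\le2\exp\bigl[CL^2(w+w^{6/5})+CL\bigr]\le e^{CL}.
\end{equation}
This implies the first bound in (\ref{rect}).

For the second, flip the $J$ spins enclosed by elementary contours, which leaves exactly $B$ bends. The spins owned by one row form a chain linked by corners, as do those owned by one column. So at most $B$ rows and $B$ columns are now non-constant. If $B<L$, constant rows and constant columns both exist and all have the same sign, so at most $2B^2$ spins have the other sign. A mixed configuration therefore has $J\ge\delta L^2/2$ or $B\ge\sqrt\delta L/2$. In both cases $J+\beta B/5\ge\sqrt\delta\beta L/10$, and (\ref{moment}) gives the claim.

\medskip
\emph{Step 2: a reference ensemble.}
For $0\le\lambda\le1$, put $H=\beta N_B+\lambda X$ and $H^\Lambda=\beta N_B^\Lambda+\lambda X^\Lambda$. Write $Z_\lambda=\sum_Te^{-H}=e^{pN}$, and let $\langle\cdot\rangle_\lambda$ be the corresponding average. A horizontal comb has $X=2m-1$. Together with (\ref{rect}), this gives
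\begin{equation}\label{p}
-2g/m\le p\le C/L .
\end{equation}
We have $\langle X\rangle_0=N$ by symmetry, while Jensen's inequality and (\ref{p}) give $\langle X\rangle_1\le\ln(Z_0/Z_1)<\alpha N$. So we can fix $\lambda$ with $\langle X\rangle_\lambda=\alpha N$. In this ensemble each spin is minus with probability at most $\alpha$. By Jensen's inequality again,
\begin{equation}\label{jensen}
Z_0=Z_\lambda\langle e^{\lambda X}\rangle_\lambda\ge e^{\lambda\alpha N}Z_\lambda .
\end{equation}

Let $S_\Lambda$ be the entropy of the spins in $E(\Lambda)$ in this ensemble, and $S$ the total entropy. Shearer's inequality~\cite{Shearer} states that if a family of sets covers each variable at least $d$ times, then their entropies sum to at least $dS$. Applied to the $N$ translates of $\Lambda$, it gives $S_\Lambda\ge|\Lambda|S/N$. Translation invariance also gives $\langle H^\Lambda\rangle_\lambda\le|\Lambda|\langle H\rangle_\lambda/N$. Hence, for a set of any shape,
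\begin{equation}\label{shearer}
S_\Lambda-\langle H^\Lambda\rangle_\lambda\ge p|\Lambda| .
\end{equation}

\medskip
\emph{Step 3: gluing two trees.}
The \emph{rim} of $\Lambda$ consists of the bonds owned by sites within distance one of both $\Lambda$ and its complement. Let $r_\Lambda(T)$ count the minus spins on the rim.

\begin{lemma}\label{glue}
Let $\Lambda$ be a union of blocks of a translate of the grid, and suppose that $u$ blocks outside $\Lambda$ touch it. Let $\mathcal A$ be a family of trees with $r_\Lambda\le\rho$. Let $Z^\Lambda(\mathcal A)$ be the sum of $e^{-H^\Lambda}$ over their distinct restrictions to $E(\Lambda)$. Then
\[
Z^\Lambda(\mathcal A)\le N^2\exp\bigl[p|\Lambda|+C\beta\rho+C(1+\alpha\beta)Lu\bigr].
\]
\end{lemma}

\noindent\emph{Proof.}
If $u=0$, then $\Lambda$ is empty or the whole torus and the claim is trivial. Otherwise let $U$ be the union of the $u$ blocks, and let $\Lambda'$ be the complement of $\Lambda\cup U$. Take $T\in\mathcal A$ and any tree $T'$. Let $F$ consist of the bonds of $T$ with an endpoint in $\Lambda$ and the bonds of $T'$ with an endpoint in $\Lambda'$. The two parts share no site, so $F$ is a forest. We extend it using \emph{inner} bonds, which have both endpoints in $U$.

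In each block of $U$, divide every row in the same way into left, middle and right stretches of at least $L/4$ bonds. Mark one bond of each left stretch and each right stretch as a \emph{switch}. Choose a column through the middle stretches, and call the inner vertical bonds that the block owns in this column \emph{rungs}. Let $G_0$ consist of $F$, the inner horizontal bonds and the rungs.

We first show that $G_0$, as a graph on all $N$ sites, has at most three components. Adjacent sites of $U$ are connected in $G_0$, so a cut $K$ that avoids $G_0$ contains no inner bond. It splits into the bonds $K_1$ that meet $\Lambda$ and the bonds $K_2$ that meet $\Lambda'$. No plaquette has bonds of both kinds, so each part is a cycle modulo two on the dual torus. If $K_1$ is null-homologous, both parts are cuts. They avoid $T$ and $T'$ respectively, so both are empty. Thus $K\mapsto[K_1]$ is an injective linear map into the homology group $\mathbb Z_2^2$. The space of such cuts has dimension one less than the number of components, which proves the claim.

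Put $r=r_\Lambda(T)+r_{\Lambda'}(T')$. At most $r$ vertical bonds of $F$ meet $U$, because they are minus spins on the rims. The inner horizontal bonds other than switches form disjoint paths, each meeting at most one horizontal bond of $F$. We can therefore add all but at most $r$ of these bonds to $F$ without creating a cycle. The omitted bonds lie in top or bottom rows of blocks, since the other paths meet $F$ in at most one site. Now add switches and rungs to obtain a maximal forest of $G_0$.

The inner minus spins of this forest are the omitted bonds, the absent switches and the present rungs. At most $Cu$ switches and rungs meet a top or bottom row. Every other absent switch can be moved anywhere in its stretch, and every other present rung can be moved anywhere along the middle stretches. These moves are independent and always give a forest with the same number of components. Each movable minus spin has at least $L/4\ge e^g$ positions.

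Every bend or minus spin not counted in $H^\Lambda(T)+H^{\Lambda'}(T')$ involves a minus spin that is inner or lies on a rim. Each such spin costs at most $g$ in $H$. For the movable spins, the choice of position compensates this cost. The forests we have built therefore have total weight
\[
\sum e^{-H}\ge\exp\bigl[-H^\Lambda(T)-H^{\Lambda'}(T')-2gr-Cgu\bigr].
\]
Adding at most two bonds turns each into a spanning tree, at a cost of at most $2g$. A given tree arises from at most $N^2$ forests.

Each forest determines the restrictions of $T$ to $E(\Lambda)$ and of $T'$ to $E(\Lambda')$. Choose one $T\in\mathcal A$ for each restriction of the first kind. For each restriction of the second kind, choose a $T'$ that minimizes $r_{\Lambda'}$. Summing gives
\[
N^2Z_\lambda\ge e^{-C\beta(\rho+u)}\,Z^\Lambda(\mathcal A)\sum_{T'}e^{-H^{\Lambda'}-2gr_{\Lambda'}}.
\]
By the Gibbs variational inequality, the logarithm of the last sum is at least $S_{\Lambda'}-\langle H^{\Lambda'}+2gr_{\Lambda'}\rangle_\lambda$. The rim of $\Lambda'$ has at most $CLu$ bonds, so by (\ref{shearer}) this is at least $p|\Lambda'|-C\alpha\beta Lu$. Finally, $p|U|\le CLu$ by (\ref{p}), and $\beta\le L$. \hfill$\square$

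\medskip
\emph{Step 4: choosing the domain walls.}
Let $Q_x$ be the $3\times3$ array of blocks centered on the block $x$. Let $\tau_x$ be the majority sign of the spins it owns, with ties resolved as plus. Call $x$ \emph{mixed} if the spins in $Q_x$ are mixed. Touching unmixed blocks have the same sign, because their arrays share a block.

Take all blocks within distance two of a mixed block, and split them into \emph{clusters} connected by touching. The walls of $\tau$ form closed curves, and each wall has blocks of a single cluster on both sides. Let $i_*$ be the largest integer with $2^{i_*}\le n/2$. For $0\le i\le i_*$, let $W_i$ be the union of the clusters that do not fit in a square of $2^i\times2^i$ blocks. Each of these has more than $2^i$ blocks, and $W_0$ contains every cluster.

The walls of any other cluster bound a set inside its square. Flip $\tau$ on each of these sets in turn, and call the result $\tau^i$. All walls of $\tau^i$ lie inside $W_i$. Let $A_\pm$ be the sets of blocks outside $W_i$ with $\tau^i=\pm$. Then $A_+$ and $A_-$ do not touch.

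A block of $A_\pm$ that touches $W_i$ lies in no cluster, so it is unmixed. It also has $\tau=\pm$. Indeed, together with the cluster it touches, it forms a connected set that is disjoint from every removed cluster. This set lies on one side of the walls of each removed cluster, and it is too large to lie inside them.

Call level $i$ \emph{heavy} if $|W_i|\ge\delta(3^{-i}n^2+n)$, with sizes counted in blocks. Suppose that no level below $i$ is heavy. A cluster in $W_k\setminus W_{k+1}$ has more than $2^k$ blocks and flips at most $4^{k+1}$. So $\tau^i$ and $\tau$ differ on at most
\[
\sum_{k<i}2^{k+2}|W_k|\le14\delta n^2
\]
blocks. At most $2\delta n^2$ mixed blocks lie outside $W_i$: there are none if $i=0$, and otherwise level $0$ is not heavy.

For $v\in\{0,\dots,L-1\}^2$, let $\Lambda_+,\Lambda_-,\Lambda_0$ be the translates by $v$ of the sets of sites in $A_+,A_-,W_i$. The translate of a block $x$ lies in $Q_x$ and owns at most $8L^2$ spins. Hence, for every $v$,
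\begin{equation}\label{wrong}
X^{\Lambda_+}(T)+X^{R\Lambda_-}(RT)\le16\delta n^2\cdot8L^2+\delta L^2n^2\le\alpha N .
\end{equation}
The second term on the left counts the plus spins of $T$ in $E(\Lambda_-)$.

A nonempty $W_{i_*}$ has more than $n/4$ blocks, and so is heavy for large $n$. If no level is heavy, then $\tau^{i_*}$ is constant and (\ref{wrong}) gives $|M|\ge(1-\alpha)N$. It remains to bound the probability that some level is heavy.

\medskip
\emph{Step 5: summing over the walls.}
Let $i$ be the first heavy level and put $j=|W_i|\ge\delta n$. At most $8j$ blocks $x\in A_+\cup A_-$ touch $W_i$. For every $v$, the rim of $\Lambda_\pm$ is owned by the arrays $Q_x$ of those in $A_\pm$. Each array has fewer than $\delta L^2$ spins of the wrong sign. A given spin lies on a rim for at most a fraction $4/L$ of the shifts $v$. We can therefore choose $v$ so that
\begin{equation}\label{rim}
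r_{\Lambda_+}(T)+r_{R\Lambda_-}(RT)\le32\delta Lj .
\end{equation}

Record $i$, $W_i$, the mixed blocks in $W_i$, $\tau^i$ and $v$. Let $\mathcal A$ be the family of trees with a given record. By (\ref{wrong}), each of them satisfies
\[
\beta N_B(T)\ge H^{\Lambda_+}(T)+H^{R\Lambda_-}(RT)+\beta N_B^{\Lambda_0}(T)-\lambda\alpha N .
\]
We sum separately over the three restrictions. For the first two we use Lemma~\ref{glue}, with $u\le j$ and $\rho$ given by (\ref{rim}). For the third, note that $W_i$ has at least $j/25$ mixed blocks, and at least $j/625$ of them have disjoint arrays. These arrays lie in $\Lambda_0$. The original and translated grids cut the rest of $\Lambda_0$ into at most $4j$ rectangles. Applying (\ref{rect}) to all these pieces gives
\[
\sum_{T\in\mathcal A}e^{-\beta N_B}\le N^4\exp\Bigl[\lambda\alpha N+p(N-|\Lambda_0|)+\bigl(C+C\delta\beta-c\sqrt\delta\,\beta\bigr)Lj\Bigr].
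\]
By (\ref{p}), $-p|\Lambda_0|\le j$ for large $m$. For small $\delta$ and large $\beta$, the negative term in the last parenthesis dominates. Dividing by $Z_0$ and using (\ref{jensen}), we obtain
\begin{equation}\label{peierls}
\mathbb P(\mathcal A)\le N^4e^{-c\sqrt\delta\,\beta Lj}.
\end{equation}

We now count the records with given $i$ and $j$. There are at most $j/2^i$ clusters. Since level $i$ is heavy, the number of ways to place one block of each is at most
\[
(e\,2^in^2/j)^{j/2^i}\le(e\,6^i/\delta)^{j/2^i}\le(6e/\delta)^j .
\]
There are at most $C^j$ ways to grow the clusters and to choose the mixed blocks, the walls of $\tau^i$ and its overall sign. There are $L^2$ shifts. Summing (\ref{peierls}) over the records, over $i\le i_*$ and over $j\ge\delta n\ge\delta m/(2L)$ gives (\ref{main}) with $c_\alpha=c\,\delta^{3/2}$. This proves Theorem~\ref{order}.

\paragraph{Energy of the ordered phase.}
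The order just established lets us count the bends at the cold end of the temperature range.

\begin{theorem}\label{low}
As $\beta\to\infty$, $f(\beta,0)=(4/\pi+o(1))e^{-4\beta}$. Every limit point of $\langle N_B\rangle/N$ as $m\to\infty$ equals $(16/\pi+o(1))e^{-4\beta}$.
\end{theorem}

Let $Z^*=\sum_Tw^X=w\sum_Tw^{2N_v}$. By (\ref{basic}), $Z(\beta,0)\ge Z^*$. Kirchhoff's theorem with vertical conductance $w^2$ gives
\begin{align}
\lim_{m\to\infty}\frac{\ln Z^*}{N}&=\iint_{[0,2\pi]^2}\frac{dk_1dk_2}{4\pi^2}\,\ln\Bigl(4\sin^2\frac{k_1}2+4w^2\sin^2\frac{k_2}2\Bigr)\nonumber\\
&=\frac1\pi\int_0^{2\pi}\mathrm{arsinh}\Bigl(w\sin\frac k2\Bigr)dk=\frac{4w}\pi+O(w^3).\label{aniso}
\end{align}

For the upper bound, fix a small $\alpha$ and take $\beta\ge\beta_\alpha$. By Theorem~\ref{order} and reflection, trees with $X\le\alpha N$ carry at least a third of the weight. For such a tree, flip all spins enclosed by elementary contours, now on the whole torus. Let $\Omega$ be the resulting set of minus spins and $B$ the number of remaining bends. Each enclosed plus spin had four minus neighbors, so there were at most $X$ of them and $|\Omega|\le2\alpha N$.

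Let $\xi$ be the set of bonds whose spins agree with $T$ outside $\Omega$ and are plus on $\Omega$. If $J_\Omega$ of the enclosed spins lie in $\Omega$, then
\begin{equation}\label{factor}
e^{-\beta N_B(T)}=e^{-\beta B}\,w^{J_\Omega}\,w^{X(\xi)}.
\end{equation}
The tree is determined by $\Omega$, these $J_\Omega$ spins and $\xi$.

The set $\xi$ is close to a tree. Call a site a \emph{junction} if it meets bonds both in and outside $\Omega$. There are at most $B$ junctions. A cycle of $\xi$ that avoids them cannot lie outside $\Omega$, where $\xi$ agrees with $T$, so it is a complete row. Hence $\xi$ has at most $4B+m$ independent cycles. If there is no junction, then $\xi=T$. Otherwise every site is joined in $\xi$ to a junction or to a complete row: follow its row if it is surrounded by $\Omega$, and follow $T$ if not. Hence $\xi$ has at most $B+m+1$ components.

Delete vertical bonds that lie on cycles for as long as possible. Then add horizontal bonds that join different components for as long as possible. This takes $k\le5B+2m$ steps, and each turns a minus spin into a plus spin. Any remaining cycle is a row, and each component is a union of rows, so at most $2m$ further flips give a spanning tree.

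Put $\epsilon=e^{-\beta/25}$. Reversing these operations and inserting the factor $\epsilon^{\,k-5B-2m}\ge1$, we find for fixed $\Omega$ that
\[
\sum_\xi w^{X(\xi)}\le Z^*\Bigl(\frac{2N+1}{w\epsilon}\Bigr)^{2m}\epsilon^{-5B}(1+\epsilon w)^{2N}\le Z^*e^{\beta B/5+2\epsilon wN+o(N)} .
\]
In (\ref{factor}), the sum over the enclosed spins in $\Omega$ is at most $(1+w)^{2\alpha N}$. All contours of $\Omega$ have length at least six, so $\sum_\Omega e^{-4\beta B/5}\le2\exp(Cw^{6/5}N)$, as in (\ref{moment}). Thus $f(\beta,0)$ exceeds (\ref{aniso}) by at most $(2\alpha+2\epsilon+Cw^{1/5})w$. Since $\alpha$ is arbitrary, the first statement follows.

By convexity, for any $y>0$ the limit points of $\langle N_B\rangle/N$ lie between $[f(\beta,0)-f(\beta+y,0)]/y$ and $[f(\beta-y,0)-f(\beta,0)]/y$. Dividing by $w$, letting $\beta\to\infty$ and then $y\to0$ proves Theorem~\ref{low}. Without the tree constraint, isolated minus spins would give $8e^{-4\beta}$ bends per site. Keeping the polymer in one piece reduces this by the factor $2/\pi$.

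\bigskip
\noindent\textsl{Dynamics and Slow Relaxation:}
A fingering event~\cite{RVC} replaces the single bond at a leaf by another bond at the same leaf, and so changes $M$ by at most two. Consider any rates for these events that obey detailed balance, and let $\Gamma$ bound the total rate of leaving a configuration. At fixed $\beta$ we can take $\Gamma=O(N)$ for both the local and the non-local rules of~\cite{RVC}. Take $\alpha$ small, take $\beta$ and $m$ as in Theorem~\ref{order}, and let $\mathcal B$ be the event in (\ref{main}).

A move that changes $\mathrm{sgn}\,M$ starts in $\mathcal B$. The function $\mathrm{sgn}\,M$ therefore has Dirichlet form at most $2\Gamma\,\mathbb P(\mathcal B)$ and variance at least $1-\mathbb P(\mathcal B)$. The variational formula for the spectral gap bounds the relaxation time:
\begin{equation}
t_{\rm rel}\ge\frac{e^{c_\alpha\beta m}}{3\Gamma}.
\end{equation}

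The same bottleneck appears in the shape correlation $c(t,t_w)$ of~\cite{RVC}, the fraction of sites whose four bonds are the same at times $t_w$ and $t$. In equilibrium, the flux into $\mathcal B$ equals the flux out of it, which is at most $\Gamma\,\mathbb P(\mathcal B)$. If the trajectory avoids $\mathcal B$, then the two trees lie in the same phase. They differ on at most $2\alpha N$ bonds, and hence at no more than $4\alpha N$ sites. It follows that
\begin{equation}
\langle c(t,t_w)\rangle\ge1-4\alpha-\bigl[1+\Gamma(t-t_w)\bigr]e^{-c_\alpha\beta m}.
\end{equation}
Two independent equilibrium trees lie in opposite phases half of the time, so their mean overlap is at most $1/2+2\alpha+o(1)$. The polymer thus remembers its orientation for a time exponential in $m$. These bounds concern the equilibrium dynamics and do not determine the coarsening law after a quench.

\bigskip
\noindent\textsl{Summary and Outlook:}
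The compact polymer on the Manhattan lattice has an isotropic phase with an analytic free energy and an orientationally ordered phase with exponentially slow reorientation. Its density of bends is given by the convergent series (\ref{series}) at high temperature and is asymptotic to $(16/\pi)e^{-4\beta}$ at low temperature. Our bounds place the onset of order in $[\beta_0,\infty)$, but they do not locate it near the numerical value $0.8$ of~\cite{RVC}. Whether there is only one transition, and whether it is of the Kosterlitz--Thouless type suggested there, remain open.

\begin{thebibliography}{99}
\bibitem{Flory} P. J. Flory, Proc. R. Soc. London A \textbf{234}, 60 (1956).
\bibitem{GG} P. D. Gujrati and M. Goldstein, J. Chem. Phys. \textbf{74}, 2596 (1981).
\bibitem{JK} J. L. Jacobsen and J. Kondev, Phys. Rev. Lett. \textbf{92}, 210601 (2004).
\bibitem{Kas} P. W. Kasteleyn, Physica \textbf{29}, 1329 (1963).
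\bibitem{DD} B. Duplantier and F. David, J. Stat. Phys. \textbf{51}, 327 (1988).
\bibitem{RVC} A. Rahmani, A. Velenich and C. Chamon, arXiv:1002.3367 (2010).
\bibitem{GMT} A. Giuliani, V. Mastropietro and F. L. Toninelli, arXiv:1406.7710 (2014).
\bibitem{HL} O. J. Heilmann and E. H. Lieb, J. Stat. Phys. \textbf{20}, 679 (1979).
\bibitem{He} Q. He, arXiv:2610.08600 (2026).
\bibitem{JL} I. Jauslin and E. H. Lieb, Commun. Math. Phys. \textbf{363}, 955 (2018).
\bibitem{Weitz} D. Weitz, in \emph{Proceedings of the 38th ACM Symposium on Theory of Computing} (2006), p. 140.
\bibitem{PR} H. Peters and G. Regts, J. London Math. Soc. \textbf{101}, 765 (2020).
\bibitem{COSW} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, Adv. Appl. Math. \textbf{32}, 88 (2004).
\bibitem{Asano} T. Asano, J. Phys. Soc. Japan \textbf{29}, 350 (1970).
\bibitem{Hink} A. Hinkkanen, Contemp. Math. \textbf{211}, 285 (1997).
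\bibitem{BP} R. Burton and R. Pemantle, Ann. Probab. \textbf{21}, 1329 (1993).
\bibitem{PS} S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys. \textbf{25}, 1185 (1975).
\bibitem{PeledSpinka} R. Peled and Y. Spinka, arXiv:1712.03699 (2017).
\bibitem{Shearer} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, J. Combin. Theory A \textbf{43}, 23 (1986).
\end{thebibliography}
\end{document}
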